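# Structure and Convergence of the Multivariate Mapper

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mapper of a map $f:X\to\mathbb R^d$ is meant to be a discrete substitute for the Reeb space of $f$. For $d\ge2$, its convergence was known only in distances that do not determine the topology. We show that topological convergence depends on the shape of the cover elements. It fails for the usual grids of boxes, whatever their overlap: the second Betti number of the Mapper can even tend to infinity. It holds for small Euclidean balls with dense enough centers. With such covers, in every dimension, the Mapper of a piecewise-linear map and the MultiNerve Mapper of a subanalytic map are homotopy equivalent to the Reeb space. The same is true of the complexes computed from noisy point samples. At larger radii, the topology of the MultiNerve Mapper is described by a finite and stable persistence diagram.

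## 1 Introduction

Data points often carry several values at once, such as temperature and pressure in a simulation, or the leading principal components of a gene expression profile. The usual model is a map $f:X\to\mathbb R^d$, called the *filter*. The way its fibers appear, split and merge is recorded by the *Reeb space* $R_f$, which is $X$ with every connected component of every fiber contracted to a point [15]. For $d=1$ this is the Reeb graph.

A finite sample says nothing about individual fibers, so in practice $R_f$ is replaced by the *Mapper* of Singh, Mémoli and Carlsson [22]. One covers $\mathbb R^d$ by small open sets, usually overlapping boxes, splits their preimages into connected components, and takes the nerve. Carrière and Oudot [5] determined the topology of this construction for $d=1$. They used a variant, the *MultiNerve Mapper*, which also distinguishes the components of the overlaps. Both objects have the homotopy type of the Reeb graph once the cover is fine. They left vector-valued filters for future work.

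Whether the multivariate Mapper converges to the Reeb space was asked by Dey, Mémoli and Wang [11]. The answers obtained so far concern distances, and they leave two basic questions open. Is a void in a fine Mapper a void of the Reeb space? If not, is there a way to cover $\mathbb R^d$, without locating the singularities of $f$, for which it is?

**Contributions.** We answer the first question negatively and the second positively.

- *Boxes fail.* For an open set of piecewise-linear (PL) maps from a sphere to the plane, the Mapper and the MultiNerve Mapper have spurious homology for every fine grid cover, whatever its overlap. For one projection of a smooth algebraic manifold, their second Betti numbers tend to infinity (Theorem 3.1).

- *Balls succeed.* Cover $\mathbb R^d$ by balls of small radius $r$ whose centers are $\eta$-dense. For every subanalytic filter, the MultiNerve Mapper is homotopy equivalent to $R_f$ once $\eta$ is below a power of $r$ (Theorem 5.1). For PL filters a fixed ratio $\eta/r$ suffices, and the conclusion also holds for the Mapper itself (Theorem 5.2). The thresholds depend on $f$, but the centers are otherwise arbitrary.

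- *Samples suffice.* These results remain true when the components are computed in the Rips graph of a noisy sample (Theorem 6.1). For PL filters, all parameters can be taken proportional to the sampling error.

- *Every radius is described.* Outside finitely many radii, the homotopy type of the MultiNerve Mapper with dense centers depends only on $r$, and locally it is constant (Theorem 4.3). Its homology is read off a stable persistence diagram (Theorem 4.7).

Beyond PL filters, our positive results concern the MultiNerve Mapper only.

Two properties of balls drive the proofs. Balls with distant centers meet in a set that fits in a smaller ball. Balls with nearby centers have nearly parallel boundaries, so one deformation of $X$ shrinks all their preimages at once. Boxes lose the second property at their corners.

**Related work.** Munch and Wang [19] proved that the Mapper converges to the Reeb space in the interleaving distance between cosheaves. They deduced convergence of the spaces themselves only for $d=1$. Dey, Mémoli and Wang [12] proved Gromov–Hausdorff convergence and showed that the Mapper creates no new class in $H_1$. Carrière and Michel [4] gave Gromov–Hausdorff bounds for samples. Theorem 3.1 shows that these distances do not control $H_2$. Our signature is a relative of the multiscale Mapper [11] and of Reeb graph smoothing [10], and it is stable for the same reason. What is new is that a single finite Mapper realizes a term of the filtration.

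Several ideas come from shape reconstruction. Nicolaescu and Rowekamp [20] observed that pixelations of planar sets have spurious holes near sharp angles. Our counterexamples transfer this phenomenon to Mappers with arbitrary overlap. Our regular radii are modeled on the $\mu$-critical points of Chazal, Cohen-Steiner and Lieutier [6], and Proposition 4.2 parallels Fu's work on critical values of distance functions [16]. The radial contraction in Section 5.2 is in the spirit of Hausmann's crushings [18].

## 2 Background

Homology has coefficients in a field, and $\beta_k$ denotes the Betti numbers. Norms are Euclidean, and $B(x,r)$ is an open ball. A poset is identified with its order complex.

### 2.1 Filters and Reeb spaces

Throughout, $X\subset\mathbb R^N$ is compact and locally connected, and $f:X\to\mathbb R^d$ is $1$-Lipschitz. This is a normalization: any continuous $f$ becomes $1$-Lipschitz when $X$ is replaced by its graph, and a Lipschitz $f$ does after rescaling $X$. We write $h_x(p)=\|f(p)-x\|$.

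We call $f$ *subanalytic* if its graph is a subanalytic set. This class contains the PL maps on compact polyhedra, the continuous semialgebraic maps, and the analytic maps on compact analytic manifolds. Sets defined from bounded subanalytic sets by first-order formulas are called *definable*. They have finitely many components, and a positive definable function of $r>0$ exceeds a power of $r$ near $0$ [13].

Let $\pi:X\to R_f$ be the quotient map and $\tilde f:R_f\to\mathbb R^d$ the induced map. If $f$ is subanalytic, then $\tilde f$ has finite fibers, and $R_f$ is homeomorphic to a compact definable set [1, Theorem 1], hence to a polyhedron. Since $\pi$ is closed and has connected fibers, it pulls connected sets back to connected sets.

### 2.2 Covers and Mappers

For a family $\mathcal U=(U_i)$ of open sets and a nonempty finite set $\sigma$ of indices, let $U_\sigma=\bigcap_{i\in\sigma}U_i$. The *multinerve* [8] of $\mathcal U$ is the poset of pairs $(\sigma,C)$, with $C$ a component of $U_\sigma$. The order is $(\sigma,C)\le(\sigma',C')$ if $\sigma\subseteq\sigma'$ and $C'\subseteq C$.

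The *Mapper* $\mathrm M(f,\mathcal U)$ is the nerve of the family of components of the sets $f^{-1}(U_i)$. The *MultiNerve Mapper* $\overline{\mathrm M}(f,\mathcal U)$ is the multinerve of $(f^{-1}(U_i))$, which agrees with the definition in [5]. Both depend only on $(R_f,\tilde f)$ and $\mathcal U$.

A *grid cover* of $\mathbb R^2$ is a product of two covers of $\mathbb R$. The $i$-th one consists of the open intervals of length $\ell_i$ whose left endpoints form an arithmetic progression of step $\varepsilon_i<\ell_i$. Its *size* is $\max(\ell_1,\ell_2)$.

A set $L\subseteq\mathbb R^d$ is *$\eta$-dense* if it meets every ball of radius $\eta$. The *round cover* $\mathcal B(L,r)$ consists of the balls $B(c,r)$, $c\in L$.

### 2.3 Homotopy tools

We use three standard facts.

- **(H1)** Pointwise comparable monotone maps between posets are homotopic. An order-reversing map $q$ is a homotopy equivalence if all the posets $\{a:q(a)\ge b\}$ are contractible (Quillen's Theorem A, see [3]).
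- **(H2)** Let a locally connected metric space be covered by open sets, or a simplicial complex by subcomplexes. If all components of all finite intersections are contractible, the space is homotopy equivalent to the multinerve of the cover. This follows from [17, Propositions 4G.1 and 4G.2]. When the intersections are connected, it is the nerve theorem.
- **(H3)** The nerve of a family of sets is homotopy equivalent to the complex of the finite sets contained in some member (Dowker's theorem, see [3]). A vertex $v$ is *dominated* by $v'\ne v$ if every simplex containing $v$ remains a simplex when $v'$ is added. Deleting a dominated vertex preserves the homotopy type.

### 2.4 Weak slope

The *weak slope* $|dh|(p)$ of a continuous function $h:X\to\mathbb R$ [9] is the supremum of the $\mu\ge0$ with the following property. For some $\varepsilon>0$, there is a continuous map $H:(X\cap B(p,\varepsilon))\times[0,\varepsilon]\to X$ such that
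$$\|H(q,t)-q\|\le t\quad\text{and}\quad h(H(q,t))\le h(q)-\mu t.$$
The next lemma is a variant of the deformation theorem of [9]. It is proved in Appendix A.

**Lemma 2.1.** *Suppose $|dh|>\mu$ on the closed $\tau$-neighborhood of a closed set $Z\subseteq X$. Put $t(p)=\min\{t,\max\{0,\tau-\operatorname{dist}(p,Z)\}\}$. There is a continuous map $H:X\times[0,\tau]\to X$ with*
$$\|H(p,t)-p\|\le t(p)\quad\text{and}\quad h(H(p,t))\le h(p)-\mu\,t(p).$$

## 3 Grid covers

**Theorem 3.1.**

1. *For every $k$, there are a triangulated $2$-sphere $X$ and a nonempty open set of simplexwise affine maps $f:X\to\mathbb R^2$ with the following property. The Reeb space is a $2$-sphere, but $\beta_2(\mathrm M(f,\mathcal U))\ge k$ and $\beta_2(\overline{\mathrm M}(f,\mathcal U))\ge k$ for every grid cover $\mathcal U$ of small enough size.*
2. *There are a compact smooth real algebraic manifold $X$ and a linear projection $f:X\to\mathbb R^2$ with $R_f\simeq S^2$, for which both Betti numbers tend to infinity as the size of the grid cover tends to $0$.*

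Padding $f$ with zero coordinates gives counterexamples for every $d\ge2$.

An *$\alpha$-spindle* is a region $Q=\{(x,y):\psi_L(y)\le x\le\psi_R(y)\}$ of the following kind. The functions $\psi_L,\psi_R$ are continuous and strictly increasing on a compact interval. They agree at its ends, and $\psi_L<\psi_R$ inside. Their graphs $A_L,A_R$ are $C^1$ near the two tips. The two slopes $dx/dy$ at the lower tip exceed $3$ and differ by less than $\alpha$, and the same holds for the slopes $dy/dx$ at the upper tip.

**Lemma 3.2.** *Let $Q$ be an $\alpha$-spindle, and let $D$ be $Q$ or a closed disk containing $Q$. Suppose $R_f$ is $D$ with a second copy of $Q$ attached along $\partial Q$, and $\tilde f$ is the natural map to the plane. Then $\beta_2(\mathrm M)$ and $\beta_2(\overline{\mathrm M})$ are at least $2/\alpha-2$ for all grid covers of small enough size.*

*Proof.* **Reduction to counting.** For $A\subset\mathbb R^2$, let $N(A)$ be the complex of those $\sigma$ for which the box $U_\sigma$ meets $A$. By monotonicity, a box meets each arc $A_L,A_R$ in a connected set. It meets $Q$ in a union of horizontal segments indexed by an interval of heights, which contracts onto the curve of their midpoints. By (H2), the complexes $N(A_L),N(A_R),N(Q),N(D)$ are contractible.

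The preimage of a box meeting $D$ has two components if the box lies in $\operatorname{int}Q$, and one otherwise. So $\overline{\mathrm M}$ is $N(D)$ and $N(Q)$ glued along $N(A_L)\cup N(A_R)$. The Mayer–Vietoris sequence, applied twice, gives
$$\beta_2(\overline{\mathrm M})=\beta_0\big(N(A_L)\cap N(A_R)\big)-1.\tag{3.1}$$
Likewise, $\mathrm M$ is $N(D)$ and $N(Q)$ glued along the full subcomplex of $N(Q)$ spanned by the boxes that meet $\partial Q$. By (H2) this subcomplex is homotopy equivalent to $Q\setminus\Omega$, where $\Omega$ is the set of points of $Q$ lying in no such box. The set $\Omega$ is a compact polyhedron in $\operatorname{int}Q$, so Alexander duality gives
$$\beta_2(\mathrm M)=\beta_1(Q\setminus\Omega)=\beta_0(\Omega).\tag{3.2}$$

**Widths.** The reflection $(x,y)\mapsto(-y,-x)$ exchanges the tips and the axes, so we may assume $\varepsilon_1\le\varepsilon_2=:\varepsilon$. Put the lower tip at height $0$. Choose $y_0$ such that all values of $\psi_L'$ and $\psi_R'$ on $[0,y_0]$ exceed $3$ and differ by less than $\alpha$. For an open interval $J\subset[0,y_0]$, set
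$$w(J)=\psi_R(\inf J)-\psi_L(\sup J).$$
A box $(a,b)\times J$ meets both arcs if and only if $a<\psi_L(\sup J)$ and $b>\psi_R(\inf J)$. It lies in $\operatorname{int}Q$ if and only if $a\ge\psi_L(\sup J)$ and $b\le\psi_R(\inf J)$. Lengthening $J$ by $\varepsilon$ at either end decreases $w$ by at least $3\varepsilon$.

Let $\ell$ be the size of the cover, and slide an interval $J$ of length $h\le2\ell$ upward. Then $w(J)$ is $\alpha$-Lipschitz in $\inf J$. It is at most $-3h$ when $\inf J=0$. If $\ell$ is small, it exceeds $5\ell$ when $\inf J=y_0/2$. Hence:

$(*)$ For $-3h\le u\le3\ell$, any progression of intervals of length $h$ and step $\varepsilon$ has at least $2/\alpha-1$ members with $0\le\inf J\le y_0/2$ and $u<w(J)<u+2\varepsilon$.

**The MultiNerve Mapper.** Apply $(*)$ to the rows $J$ of the cover, with $u=\ell_1-3\varepsilon$. For each row obtained we have $\ell_1-w(J)>\varepsilon_1$, so some box of the row meets both arcs. Its intersection with a box of another row has width at most $\ell_1$, and its vertical side $J'$ satisfies $w(J')\ge w(J)+3\varepsilon>\ell_1$. This intersection cannot meet both arcs. So these rows contribute distinct components in (3.1).

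**The Mapper.** Let $I(x)$ and $J(y)$ be the unions of the cover intervals containing $x$ and $y$ respectively. Then $(x,y)\in\Omega$ if and only if $I(x)\times J(y)\subset\operatorname{int}Q$. As $y$ increases, $J(y)$ alternates between a *short* interval and the union of two consecutive short intervals. The short intervals form a progression of step $\varepsilon$ and have a common length $\ell_2'<2\ell_2$. The same holds for $I(x)$, with step $\varepsilon_1$ and length $\ell_1'<2\ell_1$.

Apply $(*)$ to the short intervals $J$, with $u=\ell_1'+\varepsilon$. For each $J$ obtained we have $w(J)-\ell_1'>\varepsilon_1$, so $\Omega$ has a point with $J(y)=J$. At the neighboring heights, $J(y)$ is longer by $\varepsilon$, and the available width is less than $\ell_1'$. So $\Omega$ has no point at those heights, and these intervals contribute distinct components in (3.2). ∎

*Proof of Theorem 3.1.* For (1), let $Q$ be the quadrilateral with vertices $(0,0)$, $(4,1)$, $(5,5)$, $(4+a,1-a)$. It is an $\alpha$-spindle when $a>0$ is small in terms of $\alpha$. Let $X$ be a triangulated double of $Q$, and let $f$ be the folding map. After a small perturbation of the vertex values, each half of $X$ still maps homeomorphically onto the same $\alpha$-spindle. Lemma 3.2 applies with $D=Q$, and $\alpha$ is arbitrary.

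For (2), take on $[0,1]$
$$\psi_L(y)=\tfrac45\big(1-(1-y)^5\big)+\tfrac y5,\qquad\psi_R(y)=\psi_L(y)+y^3(1-y)^3.$$
These functions bound a region $Q$ that is an $\alpha$-spindle for every $\alpha>0$. For $z=(x,y)\in\mathbb R^2$ put $a(z)=x-\psi_L(y)$ and $b(z)=\psi_R(y)-x$, so that $\operatorname{int}Q=\{a>0,\,b>0\}$. Choose a disk $D\supset Q$, centered at $0$ and of radius $R$, whose boundary is transverse to the curves $a=0$ and $b=0$. Choose $\Lambda>\max_D(a+b)$, and set
$$\phi(z,\theta)=a(z)(1+\cos\theta)+b(z)(1-\cos\theta)-\Lambda\sin^2\theta,$$
$$X=\{(z,u,\theta,w)\in\mathbb R^2\times\mathbb R^2\times S^1\times\mathbb R^2:\ \|z\|^2+\|u\|^2=R^2,\ \|w\|^2+\phi(z,\theta)=0\}.$$
Let $f$ be the projection to $z$.

As a function of $\cos\theta$, $\phi$ is a convex quadratic. It is negative at $0$, and it equals $2a$ at $1$ and $2b$ at $-1$. So $\partial_\theta\phi\ne0$ at the zeros of $\phi$ with $\sin\theta\neq0$. At the other zeros, transversality shows that $\phi$ has nonzero differential along the sphere $\|z\|^2+\|u\|^2=R^2$. Thus $X$ is smooth.

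The fiber over $z\in D$ has the same components as $\{\theta:\phi(z,\theta)\le0\}$. There are two if $z\in\operatorname{int}Q$, distinguished by the sign of $\sin\theta$, and one otherwise. Hence $R_f$ is as in Lemma 3.2, which applies for every $\alpha>0$. ∎

## 4 Structure of the MultiNerve Mapper

We compare the MultiNerve Mapper with an object that involves no choice of centers. Let $\mathcal C(f,\mathcal U)$ be the poset, under inclusion, of the nonempty connected sets $S\subseteq X$ such that $f(S)$ lies in a member of $\mathcal U$. Write
$$\mathcal C_f(t)=\mathcal C\big(f,\mathcal B(\mathbb R^d,t)\big).$$
These posets increase with $t$.

### 4.1 Regular radii

**Definition 4.1.** Let $0<\mu\le1/2$. A radius $r>0$ is *$\mu$-regular* if, for every $x\in\mathbb R^d$, there is a unit vector $v_x$ such that, for all $p\in X$,
$$|h_x(p)-r|\le\mu r\ \text{ and }\ |dh_x|(p)\le\mu\quad\Longrightarrow\quad\langle f(p)-x,v_x\rangle\ge\mu r.$$
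It is *regular* if it is $\mu$-regular for some $\mu$.

In words, the points that cannot be pushed into the ball $B(x,r)$ all lie on one side of its center. The following result is proved in Appendix B.

**Proposition 4.2.**

1. *If $f$ is subanalytic, all but finitely many radii are regular. There is $a>0$ such that every small $r$ is $r^a$-regular.*
2. *If $f$ is PL, there is $\mu>0$ such that every small $r$ is $\mu$-regular.*
3. *If $f$ is a $C^\infty$ map on a closed manifold, almost every radius is regular.*

### 4.2 Topology of the MultiNerve Mapper

**Theorem 4.3.** *Let $r$ be $\mu$-regular.*

1. *For all $t\le t'$ within $\mu r/8$ of $r$, the inclusion $\mathcal C_f(t)\subseteq\mathcal C_f(t')$ is a homotopy equivalence.*
2. *If $L$ is $\eta$-dense with $\eta\le10^{-4}\mu^3r$, then $\overline{\mathrm M}(f,\mathcal B(L,r))\simeq\mathcal C_f(r)$.*

The proof occupies the rest of this subsection. We set
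$$\tau=\frac{\mu r}8,\qquad\vartheta=\frac{\mu r}{32},\qquad s=\frac{\mu^2r}{32},\qquad\kappa=\frac{\mu^3r}{128},\qquad\eta_0=10^{-4}\mu^3r.$$
These satisfy $s+\kappa\le\mu\tau/2$, $\ 2\vartheta+s\le\tau$, $\ 3\sqrt{r\eta_0}\le\vartheta$ and $5\eta_0\le\kappa$.

The first lemma shows that only simplices with nearby centers matter. For a family indexed by $L$, let $\overline{\mathrm M}{}^\vartheta\subseteq\overline{\mathrm M}$ consist of the pairs $(\sigma,C)$ with $\bigcap_{c\in\sigma}B(c,\vartheta)\ne\emptyset$.

**Lemma 4.4.** *For any continuous map $f$ and any family $\mathcal U$ of open subsets of its codomain, the map $q:\overline{\mathrm M}(f,\mathcal U)\to\mathcal C(f,\mathcal U)$, $(\sigma,C)\mapsto C$, is a homotopy equivalence. If $\mathcal U=\mathcal B(L,t)$, where $L$ is $\eta$-dense, $\eta\le t$ and $3\sqrt{t\eta}\le\vartheta$, then so is its restriction to $\overline{\mathrm M}{}^\vartheta$.*

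*Proof.* The map $q$ reverses order. Fix $S\in\mathcal C(f,\mathcal U)$. The pairs $(\sigma,C)$ with $C\supseteq S$ correspond to the $\sigma$ with $f(S)\subseteq U_\sigma$. These form a full simplex, so the first claim follows from (H1).

For the second claim, consider the convex set $K=\{y:f(S)\subseteq B(y,t)\}$, which meets $L$. The relevant $\sigma$ now form the nerve of the balls $B(c,\vartheta)$, $c\in L\cap K$. By (H1) and (H2), it suffices to show that the union $O$ of these balls is contractible.

Let $z$ and $t-m$ be the center and radius of the smallest closed ball containing $f(S)$. Then $B(z,m)\subseteq K$. The point $z$ is in the convex hull of the points of $\overline{f(S)}$ at distance $t-m$ from it. So for every $y\in\overline K$, one such point $p$ has $\langle p-z,y-z\rangle\le0$. This gives
$$\|y-z\|^2\le t^2-(t-m)^2\le2tm.$$

We claim that $\overline K\subseteq O$. If $m\le\eta$, then $\overline K$ has diameter less than $\vartheta$, and the claim is clear. If $m>\eta$ and $y\in\overline K$, then by convexity $K$ contains the ball of radius $\eta$ centered at $y+\frac\eta m(z-y)$. This ball contains a point of $L$, at distance less than $\eta+\sqrt{2t\eta}\le\vartheta$ from $y$.

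Finally, the nearest-point projection onto $\overline K$ is $1$-Lipschitz and fixes each $c\in L\cap K$. It therefore maps each $B(c,\vartheta)$ into itself. The straight-line homotopy retracts $O$ onto the convex set $\overline K$. ∎

The second lemma trims one ball without changing any components. Put $B_c'=B(c+sv_c,\,r-\kappa)$.

**Lemma 4.5.** *Let $K$ be the intersection of finitely many balls whose centers are within $\tau$ of $c$, one of which is $B(c,r)$. Then the inclusion $f^{-1}(K\cap B_c')\subseteq f^{-1}(K)$ induces a bijection on components.*

*Proof.* Write $h=h_c$, $v=v_c$ and $B'=B'_c$. Since $s+\kappa\le\mu\tau/2$,
$$B(c,r-\mu\tau/2)\subseteq B'.\tag{4.1}$$
If $y\in B(c,r)$ and $\langle y-c,v\rangle\ge\mu r/2$, then
$$\|y-c-sv\|^2<r^2-\mu rs+s^2\le r^2-2\kappa r\le(r-\kappa)^2,$$
so $y\in B'$. Together with (4.1), this shows that the closed set
$$Z=\{p\in X:\ |h(p)-r|\le\tau,\ \langle f(p)-c,v\rangle\le3\mu r/4\}$$
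contains every $p$ whose value is within $\tau/2$ of $B(c,r)\setminus B'$.

On the closed $\tau$-neighborhood of $Z$, we have $|h-r|\le2\tau$ and $\langle f-c,v\rangle\le7\mu r/8$. So $|dh|>\mu$ there, by regularity. Let $H$ be given by Lemma 2.1. We claim that
$$h_y(H(p,t))\le h_y(p)-\mu\,t(p)/4\qquad\text{whenever }\|y-c\|\le\tau.\tag{4.2}$$
If $t(p)>0$, both $p$ and $p'=H(p,t)$ lie in that neighborhood, where $3r/4\le h\le5r/4$. Thus $h(p)^2-h(p')^2\ge\frac32\mu r\,t(p)$. The difference $h_y^2-h^2$ is an affine function of $f$ with gradient of norm at most $\mu r/4$. Hence $h_y(p)^2-h_y(p')^2\ge\mu r\,t(p)$. Since $h_y(p)+h_y(p')\le3r$, (4.2) follows.

By (4.2), $H$ preserves both $f^{-1}(K)$ and $f^{-1}(K\cap B')$. If $f(p)\in K\setminus B'$, then $p\in Z$ and $h(H(p,\tau))<r-\mu\tau$. So $H(\cdot,\tau)$ maps $f^{-1}(K)$ into $f^{-1}(K\cap B')$ by (4.1), and the inclusion is a homotopy equivalence. ∎

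**Lemma 4.6.** *Let $L$ be $\eta_0$-dense. There is a continuous map $\Theta:\mathcal C(f,\mathcal B(L,r))\to\mathcal C_f(r-\kappa)$ that is a right homotopy inverse of the inclusion. If $L=\mathbb R^d$, the restriction of $\Theta$ to $\mathcal C_f(r-\kappa-s)$ is homotopic to the inclusion.*

*Proof.* The inclusion exists because $\eta_0\le\kappa$. Let $\mathcal W$ be the family of sets $W_c=B(c,r)\cap B'_c$, $c\in L$. Enlarging components defines a monotone map
$$e:\overline{\mathrm M}{}^\vartheta(f,\mathcal W)\to\overline{\mathrm M}{}^\vartheta(f,\mathcal B(L,r)).$$
If $\bigcap_{c\in\sigma}B(c,\vartheta)\neq\emptyset$, we pass from $\bigcap_{c\in\sigma}B(c,r)$ to $W_\sigma$ by adding the balls $B_c'$ one at a time. All centers involved are within $2\vartheta+s\le\tau$ of each $c\in\sigma$. So Lemma 4.5 applies at each step, and $e$ is an isomorphism of posets.

The map $q_{\mathcal W}:(\sigma,C)\mapsto C$ sends the source of $e$ into $\mathcal C_f(r-\kappa)$, and $q_{\mathcal W}\le q\circ e$. Set $\Theta=q_{\mathcal W}\circ e^{-1}\circ q^{-1}$, where $q^{-1}$ is a homotopy inverse given by Lemma 4.4. The first claim follows from (H1).

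Now let $L=\mathbb R^d$ and $r'=r-\kappa-s$. Since $B(c,r')\subseteq W_c$, enlarging components gives a map $j:\overline{\mathrm M}{}^\vartheta(f,\mathcal B(L,r'))\to\overline{\mathrm M}{}^\vartheta(f,\mathcal W)$. Let $q'$ be the equivalence of Lemma 4.4 at radius $r'$. Then $q'\le q\,e\,j$ and $q'\le q_{\mathcal W}\,j$. Hence $\Theta q'\simeq q_{\mathcal W}j\simeq q'$, which is the second claim. ∎

*Proof of Theorem 4.3.* (1) By Definition 4.1, every $t$ in $J=[r-\mu r/4,\,r+\mu r/4]$ is $(\mu/2)$-regular. Let $\kappa_t$ and $s_t$ be the corresponding constants. The $\kappa_t$ are bounded away from $0$, and $\kappa_t+s_t\le\mu r/8$. By finitely many applications of Lemma 4.6, every inclusion $\mathcal C_f(t)\subseteq\mathcal C_f(t')$ with $t\le t'$ in $J$ has a right homotopy inverse.

Let $|t-r|\le\mu r/8$, and consider the inclusions
$$\mathcal C_f(t-\kappa_t-s_t)\xrightarrow{\ j\ }\mathcal C_f(t-\kappa_t)\xrightarrow{\ i\ }\mathcal C_f(t).$$
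Lemma 4.6 gives $i\Theta\simeq\mathrm{id}$ and $\Theta ij\simeq j$. As $j$ has a right inverse, $\Theta i\simeq\mathrm{id}$, so $i$ is an equivalence. For $t''\in[t-\kappa_t,t]$, the inclusion $\mathcal C_f(t-\kappa_t)\subseteq\mathcal C_f(t'')$ then has both a left and a right inverse. So it is an equivalence, and so is $\mathcal C_f(t'')\subseteq\mathcal C_f(t)$. Composing such steps proves (1).

(2) We have $\mathcal C_f(r-\kappa)\subseteq\mathcal C(f,\mathcal B(L,r))\subseteq\mathcal C_f(r)$. The first inclusion has a right inverse by Lemma 4.6, and a left inverse by (1). So the three posets are homotopy equivalent, and Lemma 4.4 concludes. ∎

### 4.3 A stable signature

Set $\mathcal C_f(t)=\emptyset$ for $t\le0$. Let $\mathrm{Dg}_k(f)$ be the persistence diagram of $t\mapsto H_k(\mathcal C_f(t))$.

**Theorem 4.7.** *Let $f$ be subanalytic. Then $\mathrm{Dg}_k(f)$ is finite, and its coordinates are $0$, $\infty$ or non-regular radii. For $r$ and $L$ as in Theorem 4.3, $\beta_k(\overline{\mathrm M}(f,\mathcal B(L,r)))$ is the number of points $(a,b)\in\mathrm{Dg}_k(f)$ with $a<r<b$. For any other subanalytic filter $f'$ on $X$, the bottleneck distance satisfies*
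$$d_{\mathrm b}(\mathrm{Dg}_k(f),\mathrm{Dg}_k(f'))\le\|f-f'\|_\infty.$$

*Proof.* By Theorem 4.3 and Proposition 4.2, the module is constant on each interval between the finitely many non-regular radii. It is finite-dimensional there, because the MultiNerve Mapper is finite when $L$ is a lattice. So the module is q-tame, and the first two claims follow. If $\|f-f'\|_\infty\le\varepsilon$, then $\mathcal C_f(t)\subseteq\mathcal C_{f'}(t+\varepsilon)$, and symmetrically. The inequality follows from algebraic stability for q-tame modules [7]. ∎

The boundary of the quadrant $\{a<r<b\}$ thus plays the role of the staircases of [5]. It separates the features that the MultiNerve Mapper sees from those it misses.

## 5 Convergence to the Reeb space

### 5.1 MultiNerve Mapper

For subanalytic $f$, let $r_0>0$ be the smallest non-regular radius, or $\infty$ if there is none.

**Theorem 5.1.** *Let $f$ be subanalytic. For every $r<r_0$ we have $\mathcal C_f(r)\simeq R_f$, and there is $\eta>0$ such that*
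$$\overline{\mathrm M}(f,\mathcal B(L,r))\simeq R_f\qquad\text{for every $\eta$-dense set }L.$$
*For small $r$, one can take $\eta=r^A$, with $A$ depending only on $f$. If $f$ is PL, one can take $\eta$ proportional to $r$.*

*Proof.* By Theorem 4.3 and Proposition 4.2, it suffices to prove $\mathcal C_f(t)\simeq R_f$ for one $t<r_0$.

Triangulate $R_f$. Let $\mathcal S_k$ be the cover by the open vertex stars of the $k$-th barycentric subdivision, and let $\mathcal Q_k=\mathcal C(\pi,\mathcal S_k)$. Since $\pi$ pulls connected sets back to connected sets, $\overline{\mathrm M}(\pi,\mathcal S_k)$ is that subdivision. So $\mathcal Q_k\simeq R_f$ by Lemma 4.4. By (H1), the inclusion $\mathcal Q_{k+1}\subseteq\mathcal Q_k$ corresponds to a simplicial approximation of the identity, so it is an equivalence.

For each $t>0$, uniform continuity of $\tilde f$ gives $\mathcal Q_k\subseteq\mathcal C_f(t)$ for large $k$. Conversely, for each $k$ we have $\mathcal C_f(t)\subseteq\mathcal Q_k$ for small $t$. Otherwise, $R_f$ would contain connected sets whose diameters stay above a Lebesgue number of $\mathcal S_k$ while their images shrink. A Hausdorff limit of their closures would be an infinite connected subset of a fiber of $\tilde f$, which is impossible.

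We thus find $t'\le t<r_0$ and $k\le k'$ with
$$\mathcal C_f(t')\subseteq\mathcal Q_{k'}\subseteq\mathcal C_f(t)\subseteq\mathcal Q_k.$$
Both two-step inclusions are equivalences, so the middle inclusion is one too. ∎

In particular, the points of $\mathrm{Dg}_k(f)$ born at $0$ count the homology of $R_f$. If $f$ has finite fibers, then $R_f=X$, and the theorem recovers the homotopy type of $X$ itself. This applies to a generic linear projection of an $m$-dimensional compact semialgebraic set to $\mathbb R^m$.

### 5.2 Mapper

The Mapper identifies simplices of the multinerve that have the same vertices, and this can change the homotopy type. It requires a separate argument.

**Theorem 5.2.** *Let $f$ be PL. There is $\gamma>0$ such that $\mathrm M(f,\mathcal B(L,r))\simeq R_f$ for all $r\le\gamma$ and all locally finite $(\gamma r)$-dense sets $L$.*

*Proof.* We call *element* a component $C$ of some $f^{-1}(B(c,r))$, and $c$ its *center*. The letter $\Lambda$ denotes constants depending only on $f$.

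**Step 1: radial contractions.** Triangulate $X$, and a cube containing $f(X)$ in its interior, so that $f$ is simplicial [21, Chapter 2]. Let $T$ be the triangulation of the cube, with barycentric coordinates $b_w$. Grouping the barycentric coordinates of $p\in X$ by the images of the vertices, write $p=\sum_wb_w(f(p))\,p_w$ with $f(p_w)=w$. Let $z$ lie in an open simplex of $T$. For $p$ over the open star of that simplex, set
$$p^\lambda=\sum_w\big((1-\lambda)\,b_w(f(p))+\lambda\,b_w(z)\big)\,p_w,\qquad0\le\lambda\le1.$$
This is continuous in $(p,\lambda)$, because $b_w(f(p))>0$ whenever $b_w(z)>0$. It satisfies $f(p^\lambda)=(1-\lambda)f(p)+\lambda z$, and its speed in $\lambda$ is at most $\Lambda\|f(p)-z\|$.

**Step 2: localization.** The simplices of the $k$-fold edgewise subdivision of $T$ are copies of finitely many shapes, scaled by $1/k$ [14]. Put $\theta=1/(2d+2)$. For small $r$, a suitable $k$ gives a subdivision whose simplices have diameter at most $\Lambda r$ and whose barycentric coordinates $\varphi_w$ are $\theta/(3r)$-Lipschitz. Let $\mathcal O$ be the cover by the sets $O_w=\{\varphi_w>\theta\}$. If $O_\sigma\neq\emptyset$, then $\sigma$ is a simplex, and we let $z$ be its barycenter. For $y\in f(X)$:

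- (a) $B(y,3r)$ lies in some $O_w$;
- (b) if $y\in O_\sigma$, then $B(y,3r)$ lies in the open star of $\sigma$;
- (c) if $y\in O_\sigma$, then $B((1-\lambda)y+\lambda z,\,3\lambda r)\subseteq O_\sigma$.

The contraction toward $z$ is defined over the open star of $\sigma$. It retracts the preimages of this star and of $O_\sigma$ onto $f^{-1}(z)$, so these three sets have the same components. It descends to $R_f$, where it contracts $\pi(D)$ to a point for each component $D$ of $f^{-1}(O_\sigma)$. By (H2), $R_f\simeq\overline{\mathrm M}(f,\mathcal O)$.

Let $V$ be the complex of the finite subsets of $X$ contained in an element. By (H3), $V$ is homotopy equivalent to the Mapper. By (a), it is covered by its full subcomplexes $V_w$ on the sets $f^{-1}(O_w)$. By (b), an element meets at most one component $D$ of $f^{-1}(O_\sigma)$. So $\bigcap_{w\in\sigma}V_w$ is the disjoint union of the full subcomplexes $V_D$. If these are contractible, (H2) gives $V\simeq\overline{\mathrm M}(f,\mathcal O)$, and we are done.

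**Step 3: $V_D$ is contractible.** By (H3), $V_D$ is equivalent to the nerve of the finitely many nonempty traces $C\cap D$ of elements. Take $z$ as the origin, so that the centers of these elements have norm at most $\Lambda r$. We delete the elements in order of decreasing norm of their centers.

Let $C$ be the next element and $c$ its center. Put $a=\|c\|$ and $\varrho=\sqrt{\max\{0,a^2-r^2/2\}}$. We use the identity
$$\|(1-\lambda)y-x\|^2=(1-\lambda)\|y-x\|^2+\lambda\|x\|^2-\lambda(1-\lambda)\|y\|^2.\tag{5.1}$$
Let $r'\ge r$. If $\|x\|\le a$, $\|y-x\|\le r'$ and $\|(1-\lambda)y\|\ge\varrho$, then (5.1) gives
$$\|(1-\lambda)y-x\|^2\le r'^2-\lambda r^2/2.\tag{5.2}$$
Let $\psi(p)$ be obtained by following $p^\lambda$ until $\|f(p^\lambda)\|\le\varrho$. By (5.2) and (c), a point $p\in D$ stays in $D$ and in every remaining element that contains it.

If $\varrho=0$, every remaining element therefore meets the connected set $D\cap f^{-1}(z)$, and so contains it. The remaining nerve is a simplex, and we stop.

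If $\varrho>0$, then $\psi$ is continuous. Put $\nu=r^2/(2a^2)$, which lies in $[1/\Lambda,1)$, and put $c'=(1-\nu)c$. If $\|y\|\le\varrho$ and $\|y-c\|\le r'$, then (5.1), applied with $(c,y,\nu)$ in place of $(y,x,\lambda)$, gives
$$\|y-c'\|^2\le(1-\nu)r'^2.\tag{5.3}$$
Choose $c''\in L$ within $\gamma r$ of $c'$. For small $\gamma$ we have $\|c''\|<a$, and $B(c'',r)$ contains the closed ball of radius $(1-\nu/4)r$ about $c'$. By (5.2) and (5.3), the connected set $\psi(C)$ lies in a single element $C''$ with center $c''$. This element has not been deleted.

Now if $p\in D$ lies in $C$ and in some other remaining elements, then $\psi(p)\in D$ lies in all of them and in $C''$. So $C$ is dominated by $C''$, and deleting it preserves the homotopy type. ∎

## 6 Discrete case

### 6.1 Samples

Let $0<4\delta\le\rho\le\omega$. A *$(\delta,\rho,\omega)$-sample* is a finite graph $G$ with vertex set $P$, together with maps $p\mapsto\bar p\in X$ and $g:P\to\mathbb R^d$, such that:

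- **(S1)** every point of $X$ is within $\delta$ of some $\bar p$, and $\|g(p)-f(\bar p)\|\le\delta$ for all $p$;
- **(S2)** distinct vertices $p,q$ are adjacent if $\|\bar p-\bar q\|\le\rho/2$, and are not adjacent if $\|\bar p-\bar q\|>2\rho$;
- **(S3)** any two points of $X$ within distance $2\rho$ lie in a compact connected subset of $X$ of diameter at most $\omega$.

For a point cloud with $\|p-\bar p\|\le\delta$, the Rips graph of parameter $\rho$ satisfies (S2). For small $\rho$, (S3) holds with $\omega=O(\rho)$ on polyhedra, and with $\omega$ a positive power of $\rho$ on compact subanalytic sets [2, §6].

A set of vertices is *connected* if it induces a connected subgraph. Using this notion and the values $g$, we define $\mathrm M(G,\mathcal U)$, $\overline{\mathrm M}(G,\mathcal U)$, $\mathcal C(G,\mathcal U)$ and $\mathcal C_G(t)$ as before. The first is the output of the Mapper algorithm [22] with single-linkage clustering. The second is the vertex-based MultiNerve Mapper of [5]. Neither uses the unknown points $\bar p$.

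### 6.2 Reconstruction of the Reeb space

**Theorem 6.1.** *Let $G$ be a $(\delta,\rho,\omega)$-sample, and let $L$ be locally finite and $\eta$-dense.*

1. *If $r$ is $\mu$-regular, $\max(\eta,\omega)\le10^{-4}\mu^3r$ and $\delta\le\mu\rho/50$, then $\overline{\mathrm M}(G,\mathcal B(L,r))\simeq\mathcal C_f(r)$. If moreover $f$ is subanalytic and $r<r_0$, it is homotopy equivalent to $R_f$.*
2. *If $f$ is PL, there is $\gamma>0$ such that both $\mathrm M(G,\mathcal B(L,r))$ and $\overline{\mathrm M}(G,\mathcal B(L,r))$ are homotopy equivalent to $R_f$ whenever $r\le\gamma$, $\max(\eta,\omega)\le\gamma r$ and $\delta\le\gamma\rho$.*

Thus a sampling error polynomial in $r$ suffices for subanalytic filters. For PL filters, $\eta$, $\rho$ and $r$ can all be fixed multiples of $\delta$.

We pass between $X$ and $G$ as follows. For a nonempty connected set $S\subseteq X$, let $S^P=\{p:\operatorname{dist}(\bar p,S)\le\delta\}$. This set is connected. Otherwise, the closed $\delta$-balls around two mutually non-adjacent parts would disconnect $\overline S$, by (S1) and (S2).

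For a connected set $S\subseteq P$, the points $\bar p$, $p\in S$, lie in a single component of their closed $\omega$-neighborhood in $X$, by (S2) and (S3). Call this component $S^X$. The two operations give monotone maps
$$\mathcal C_f(t)\to\mathcal C_G(t+2\omega),\qquad\mathcal C_G(t)\to\mathcal C_f(t+2\omega).\tag{6.1}$$
We have $S\subseteq(S^P)^X$ and $S\subseteq(S^X)^P$ respectively. By (H1), both composites are homotopic to inclusions.

**Lemma 6.2.** *Under the hypotheses of Theorem 6.1(1), Lemma 4.5 holds with $(G,g)$ in place of $(X,f)$.*

*Proof.* We keep the notation of the proof of Lemma 4.5. Let $p$ be a vertex with $g(p)\in K$ and $\bar p\in Z$. Its *track* is the connected set $H(\bar p,[\rho/4,\tau])^P$, and its *end* is $E_p=\{H(\bar p,\tau)\}^P$. The track has a vertex equal or adjacent to $p$. By (4.2), every vertex $q$ of the track satisfies
$$\|g(q)-y\|\le\|g(p)-y\|+3\delta-\mu\rho/16\le\|g(p)-y\|\qquad\text{whenever }\|y-c\|\le\tau.$$
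So the track lies over $K$, and also over $B'$ if $g(p)\in B'$. The end lies over $B(c,r+3\delta-\mu\tau)$, which is contained in $B'$ by (4.1).

To each $p\in g^{-1}(K)$ we assign a component $\Phi(p)$ of $g^{-1}(K\cap B')$. It is the component of $p$ if $g(p)\in B'$, and the component of $E_p$ if $\bar p\in Z$. At least one rule applies, and the two agree when both do. Moreover, $p$ is connected to $\Phi(p)$ over $K$. It remains to show that $\Phi(p)=\Phi(q)$ for every edge $pq$ over $K$.

This is clear if both values are in $B'$, so suppose $g(p)\notin B'$. Let $S\ni\bar p,\bar q$ be given by (S3). Since $\omega+\delta\le\tau/2$, we have $S\subseteq Z$. The connected set $H(S,\tau)^P$ contains $E_p$ and $E_q$. Since $\omega+3\delta\le\mu\tau/4$, it lies over $K$ by (4.2). It also lies over $B(c,r+\omega+3\delta-\mu\tau)\subseteq B'$. Hence $\Phi(p)=\Phi(q)$. ∎

*Proof of Theorem 6.1.* (1) The proof of Lemma 4.4 applies to $G$ without change. By Lemma 6.2, so does the proof of Lemma 4.6. As $4\omega+\eta\le\kappa$, the maps (6.1) give
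$$\mathcal C_G(r-\kappa)\to\mathcal C_f(r-\kappa+2\omega)\to\mathcal C(G,\mathcal B(L,r))\to\mathcal C_f(r+2\omega).$$
The composite of the first two maps is homotopic to the inclusion, so it has a right inverse by Lemma 4.6. The composite of the last two is an equivalence by Theorem 4.3(1). Hence the middle map is an equivalence. Lemma 4.4 and Theorems 4.3(1) and 5.1 conclude.

(2) The claim for $\overline{\mathrm M}$ follows from (1) and Proposition 4.2. For $\mathrm M$ we follow the proof of Theorem 5.2. Elements are now sets of vertices, $V$ has vertex set $P$, and $D$ is replaced by $P_D=\{p:\bar p\in D\}$. For an element $C$, the connected set $C^X$ lies over a ball of radius $r+2\omega$, whose diameter is less than $3r$. So Step 2 holds by (a) and (b).

In Step 3, let $p\in P_D$. The path from $\bar p$ to $\psi(\bar p)$ has speed at most $\Lambda r$. Put $\lambda_0=\rho/(4\Lambda r)$, and distinguish two cases.

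- *The path stops before time $\lambda_0$.* Then $\|\bar p-\psi(\bar p)\|\le\rho/4$, so $p$ is equal or adjacent to a vertex of $\{\psi(\bar p)\}^P$.
- *It does not.* Let $S$ be its part from time $\lambda_0$ on. Then $S^P$ has a vertex equal or adjacent to $p$. By (5.2) with $r'=r+\delta$, the set $S^P$ lies over every remaining ball containing $g(p)$, provided $3\delta<\lambda_0r/8$. This holds for small $\gamma$. By (c), (b) and (S3), we also have $S^P\subseteq P_D$. So $\{\psi(\bar p)\}^P$ lies in $P_D$ and in every remaining element containing $p$.

Suppose $\varrho=0$. We may let every path run until time $1$, so the second case applies. Every remaining element then contains the nonempty connected set $(D\cap f^{-1}(z))^P\subseteq P_D$, and the remaining nerve is a simplex.

Suppose $\varrho>0$. Apply (5.2) and (5.3) with $r'=r+2\omega$. For small $\gamma$, the $\omega$-neighborhood of $f(\psi(C^X))$ lies in $B(c'',r)$. So $\psi(C^X)^P$ lies in a single element $C''$ with center $c''$. Let $p\in P_D$ lie in $C$ and in some other remaining elements. In the first case, $p$ itself lies in $C''$. In the second case, any vertex of $\{\psi(\bar p)\}^P$ lies in all these elements and in $C''$. Again $C$ is dominated by $C''$. ∎

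## 7 Conclusion

In dimension two and higher, refining a grid cover does not make the Mapper topologically correct, and neither does increasing its overlap. Round covers with dense centers do, both for continuous filters and for samples. They also give the MultiNerve Mapper a stable signature in every dimension.

Two questions remain open.

- Theorem 5.2 relies on the conical structure of PL maps. We do not know whether it extends to subanalytic filters, or whether the multinerve is necessary there.
- We have treated boxes and Euclidean balls. Which other convex shapes give convergence? The proof of Lemma 4.5 suggests that smoothness of the boundary is what matters.

## A Proof of Lemma 2.1

Let $Z^\tau$ be the closed $\tau$-neighborhood of $Z$. Cover it by finitely many balls $B(p_i,\varepsilon_i/2)$ such that $X\cap B(p_i,\varepsilon_i)$ carries a local deformation $H_i$ with slope $\mu$, defined up to time $\varepsilon_i$. Let $(\chi_i)$ be a partition of unity on $Z^\tau$ with supports in the smaller balls, and let $\varepsilon=\min_i\varepsilon_i/2$.

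For $p\in Z^\tau$ and $t\le\varepsilon$, apply the $H_i$ in turn, each for time $t\chi_i(p)$, skipping those with $\chi_i(p)=0$. The point stays within $\varepsilon$ of $p$, so every step is defined. The result $H^0(p,t)$ is continuous, is within $t$ of $p$, and lowers $h$ by at least $\mu t$.

Fix an integer $n\ge\tau/\varepsilon$. Define $H(p,t)$ by applying $H^0$ to $p$ a total of $n$ times, each for time $t(p)/n$, and set $H(p,t)=p$ outside $Z^\tau$. For $p\in Z^\tau$, the intermediate points stay in $Z^\tau$, because $\operatorname{dist}(p,Z)+t(p)\le\tau$. The two estimates add up, and $H$ is continuous because $t(p)$ vanishes at distance $\tau$ from $Z$. ∎

## B Proof of Proposition 4.2

**Subanalytic and smooth filters.** We use two results of Verdier [23, §§2 and 4].

- A compact subanalytic set has a finite subanalytic stratification satisfying his condition (w), and hence Whitney's condition (a).
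- For such a stratification, let a smooth map be a submersion on every stratum. Then every smooth vector field on its target lifts to a continuous vector field, tangent to the strata, that has a continuous local flow.

Stratify the graph of $f$ in this way, and identify $X$ with the graph. In the smooth case, use a single stratum. For $f(p)\ne x$, let $\theta(p,x)$ be the norm of the gradient of $h_x$ along the stratum $\Sigma$ through $p$. Condition (a) makes $\theta$ lower semicontinuous.

We claim that $|dh_x|(p)\ge\theta(p,x)$. By (a), the orthogonal projection onto $T_p\Sigma$ is a submersion on every stratum near $p$. Lift the constant unit field in the direction of steepest descent of $h_x|_\Sigma$ at $p$. The lift is continuous and equals that unit vector at $p$. So near $p$, its flow has speed close to $1$ and decreases $h_x$ at a rate close to $\theta(p,x)$. Distances in $X$ are at most distances in the graph, and the claim follows. It therefore suffices to verify Definition 4.1 with $\theta$ in place of the weak slope.

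Suppose this fails at $r$ for all $\mu$. Take $\mu_n\to0$ and points $x_n$ at which no unit vector works. Consider the compact set of vectors $f(p)-x_n$ with $|h_{x_n}(p)-r|\le\mu_nr$ and $\theta(p,x_n)\le\mu_n$. Its convex hull comes within $\mu_nr$ of $0$, since otherwise the direction of its nearest point would work. By Carathéodory's theorem, compactness and lower semicontinuity, we obtain a point $x$, points $p_0,\dots,p_k$ with $k\le d$, and weights $\lambda_i>0$ summing to $1$, such that
$$h_x(p_i)=r,\qquad\theta(p_i,x)=0,\qquad x=\sum_i\lambda_if(p_i).$$
These equations imply that $(p_i,\lambda_i)_i$ is a critical point, with value $r^2$, of the smooth function
$$\sum_i\lambda_i\Big\|f(p_i)-\sum_j\lambda_jf(p_j)\Big\|^2$$
on a product of strata and an open simplex. There are finitely many such products. By Sard's theorem, the failing radii have measure zero, which proves (3).

In the subanalytic case, the set of pairs $(r,\mu)$ satisfying the condition with $\theta$ is definable. So the failing radii form a definable null set, which is finite. The condition is preserved when $\mu$ decreases. Half the supremum of the admissible $\mu$ is a positive definable function of small $r$, so it exceeds a power of $r$. This proves (1).

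**PL filters.** Let $f$ be affine on the simplices of a triangulation, and let $A_F$ be the affine hull of $f(F)$. If $p$ lies in the open simplex $F$, translations parallel to $F$ are local deformations of $X$ near $p$. So $|dh_x|(p)\le\mu$ implies that the unit vector along $f(p)-x$ has a component of norm at most $\Lambda\mu$ parallel to $A_F$. Here $\Lambda$ again denotes constants depending only on $f$.

For small $r$ and any $x$, the compact sets $f(\overline F)$ that meet $B(x,2r)$ have a common point. Indeed, there are finitely many subfamilies, and those with empty intersection cannot all meet one small ball. By linear algebra, the corresponding spaces $A_F$ then have a common point $z$ with $\|z-x\|\le\Lambda r$.

Let $p$ satisfy the hypotheses in Definition 4.1, so that $r/2\le h_x(p)\le3r/2$. The vector $z-f(p)$ is parallel to $A_F$ and has norm $O(r)$. For $\mu$ small enough, independently of $r$ and $x$,
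$$\langle f(p)-x,\,z-x\rangle=h_x(p)^2+\langle f(p)-x,\,z-f(p)\rangle\ge r^2/4-O(\mu)\,r^2\ge r^2/8.$$
Thus $v_x=(z-x)/\|z-x\|$ satisfies $\langle f(p)-x,v_x\rangle\ge r/(8\Lambda)\ge\mu r$. This proves (2). ∎
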